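\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\defword}[1]{\textbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

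\begin{document}

\title{Rigidity of strong hypercontractivity on complex manifolds and Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be the holomorphic projection of a Dirichlet form operator $A$ on a
complex manifold with enough holomorphic functions of finite energy. We show
that if $e^{-tB}$ is strongly hypercontractive, then the manifold is a domain in
$\C^n$ and $e^{-tB}$ acts by weighted dilations. The converse holds under a
logarithmic Sobolev inequality and moment conditions. For a hypoelliptic heat
kernel on a complex linear Lie group, strong hypercontractivity forces the group
to be stratified. For a measure with an exponential moment and finite Fisher
information on a closed submanifold of $\C^N$, it forces $A$ to be holomorphic.
These results are converses to theorems of Janson, of Gross, and of Eldredge,
Gross and Saloff-Coste.
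\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{gross99,gross02,gross-qian,egs}, L.~Gross and his collaborators built a
theory of hypercontractivity for holomorphic functions, carrying it from Gauss
measure to a class of Hermitian manifolds, and then to hypoelliptic heat kernels
on stratified complex Lie groups. Their theorems give sufficient conditions for
strong hypercontractivity. Our purpose is to find necessary ones, and so to
determine how far the theory can be extended.

The model case is the Ornstein--Uhlenbeck operator $A=-\Delta+x\cdot\nabla$ for
the standard Gaussian measure $\mu$ on $\C^n=\mathbb{R}^{2n}$. By a theorem of
E.~Nelson \cite{nelson}, $e^{-tA}$ is a contraction from $L^q(\mu)$ to
$L^p(\mu)$, for $1<q\le p<\infty$, exactly when $e^{2t}\ge (p-1)/(q-1)$.
S.~Janson found that on the space $\Hol$ of holomorphic functions less time is
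needed, and all positive exponents are allowed.

\begin{theorem}[\cite{janson}]\label{thm:janson}
If $0<q\le p<\infty$ and $e^{2t}\ge p/q$, then $\|e^{-tA}f\|_p\le\|f\|_q$ for
every $f\in\Hol\cap L^q(\mu)$.
\end{theorem}

This property is called \defword{strong hypercontractivity}; see also
\cite{carlen,zhou}.

Now let $M$ be a complex manifold with a probability measure $\mu$ and a
Hermitian, possibly sub-Riemannian, metric. Let $A$ be the generator of the
Dirichlet form $Q(f)=\int|\nabla f|^2\,d\mu$. Gross showed in \cite{gross75} that
estimates of Nelson's type are equivalent to a \defword{logarithmic Sobolev
inequality}
\begin{equation}\label{LSI}
 \int |f|^2\log|f|\,d\mu\le c\,Q(f)+\beta\|f\|_2^2+\|f\|_2^2\log\|f\|_2,
 \qquad f\in\D(Q),
\end{equation}
where $c>0$ and $\beta\ge0$. On holomorphic functions $A$ acts as a vector field
$Z_A$ of type $(1,0)$, and $A$ is called \defword{holomorphic} when $Z_A$ is. Let
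$\Hol^2$ be the closure of $\Hol\cap\D(Q)$ in $L^2(\mu)$.

\begin{theorem}[{\cite[Theorem 2.19]{gross99}}]\label{thm:gross}
Let the metric be Riemannian and complete. If $A$ is holomorphic,
$i(Z_A-\bar Z_A)$ is a Killing field, and \eqref{LSI} holds, then $e^{-tA}$
preserves $\Hol^2$ and is strongly hypercontractive there, with constants
$c,\beta$ in the sense of Definition \ref{def:shc}.
\end{theorem}

Holomorphicity of $A$ is a severe restriction. To get around it, Gross suggested
in \cite[Section 7]{gross02} that one work with the \defword{holomorphic
projection} $B$ of $A$, which is the generator of the restriction of $Q$ to
holomorphic functions. He also found that on a cylinder, $e^{-tB}$ fails to be
contractive in $L^p$ for small $p$. The first positive result for a
non-holomorphic $A$ is due to N.~Eldredge, Gross and L.~Saloff-Coste.

\begin{theorem}[{\cite[Theorems 6.1 and 7.2]{egs}}]\label{thm:egs}
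Let $M$ be a stratified complex Lie group, with a left-invariant Hermitian metric
on its first layer, and let $\mu$ be an associated heat kernel measure. Then
$e^{-tB}$ is a contraction in $L^p(\mu)$ for $0<p<\infty$. If \eqref{LSI} holds,
then $e^{-tB}$ is strongly hypercontractive.
\end{theorem}

That paper was offered as a first step on the general problem: \emph{for which
manifolds, metrics and measures is $e^{-tB}$ strongly hypercontractive?} The
definition of $B$ involves an orthogonal projection, so there is no evident
reason for $B$ even to be a local operator. Yet in all three theorems above it
turns out to be a vector field. In the related work
\cite{gkl2010,gkl2015,eldredge} on log-subharmonic functions, the semigroup is a
dilation by definition. Our main result is that this is unavoidable.

\begin{theorem}\label{thm:main}
Let $M$ be a connected complex manifold of dimension $n$. Suppose that
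$\Hol^2=\Hol\cap L^2(\mu)$, and that finitely many functions in this space embed
$M$ as a closed submanifold of some $\C^N$. If $e^{-tB}$ is strongly
hypercontractive, then there is a biholomorphism $(w_1,\dots,w_n)$ of $M$ onto a
domain in $\C^n$ containing $0$, and there are $\lambda_1,\dots,\lambda_n>0$, such
that
\begin{equation}\label{eq:dilation}
 (e^{-tB}f)(w_1,\dots,w_n)=f(e^{-\lambda_1t}w_1,\dots,e^{-\lambda_nt}w_n),
 \qquad f\in\Hol^2,\ t\ge0.
\end{equation}
\end{theorem}

No symmetry or curvature condition is imposed on the metric or the measure.
Theorem \ref{thm:structure} is a more general statement, which shows in
particular that $B$ is a vector field on a dense open set even if no embedding
exists. We also prove the following.
\begin{enumerate}[(i)]
\item Under \eqref{LSI} and some integrability hypotheses, $e^{-tB}$ is strongly
hypercontractive \emph{if and only if} $B$ is a holomorphic vector field. In this
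setting a failure of contractivity for small $p$, as on Gross's cylinder, is the
only obstruction (Theorem \ref{thm:equivalence}).
\item On a closed submanifold of $\C^N$ with the induced metric, and for measures
with an exponential moment and finite Fisher information, the hypotheses on $Z_A$
in Theorem \ref{thm:gross} are necessary. In particular, the only such measures
on $\C^n$ for which $e^{-tB}$ is strongly hypercontractive are Gaussian (Theorem
\ref{thm:kahler} and Corollary \ref{cor:gauss}).
\item Among all left-invariant Hermitian sub-Laplacians on connected complex
linear Lie groups, the first conclusion of Theorem \ref{thm:egs} holds
\emph{only} for those considered in that theorem (Theorem \ref{thm:groups}).
\end{enumerate}
We know of no earlier converse results of this kind, apart from the example of the
cylinder.

Everything rests on Theorem \ref{thm:mult}: a unital linear map on an algebra of
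functions, whose $L^p$ norms stay bounded as $p\to0$, is multiplicative. For
$L^p$ \emph{isometries}, multiplicativity goes back to F.~Forelli \cite{forelli}
and W.~Rudin \cite{rudin}. Operators defined on \emph{all} of $L^p$, $0\le p<1$,
were described by S.~Kwapie\'n \cite{kwapien} and N.~Kalton \cite{kalton}.
Neither situation is ours. The closest relative of Theorem \ref{thm:mult} is the
Gleason--Kahane--\.Zelazko theorem \cite{gleason,kz}, which was applied to
operators on holomorphic function spaces in \cite{mr}. The idea of examining the
roots of $w\mapsto T[(w-g)^m]$ is taken from the proof of that theorem by
M.~Roitman and Y.~Sternfeld \cite{rs}. There the roots are bounded by hypothesis;
here we control them on average by Jensen's formula. To pass from
multiplicativity to geometry, we use strong hypercontractivity to bound orders of
vanishing, and then count dimensions in the manner of Poincar\'e and Siegel
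\cite{siegel}.

Here is an outline.
\begin{itemize}
\item Section \ref{sec:forms} fixes the setting and the definitions.
\item Section \ref{sec:mult} proves the multiplicativity theorem.
\item Section \ref{sec:dilations} identifies the operator $B$ and proves Theorem
\ref{thm:main}.
\item Section \ref{sec:converse} proves the converse, starting from \eqref{LSI}.
\item Sections \ref{sec:kahler} and \ref{sec:groups} treat submanifolds of $\C^N$
and complex Lie groups.
\end{itemize}

\section{The Dirichlet form and its holomorphic projection}\label{sec:forms}

Throughout, $M$ is a connected complex manifold of dimension $n$, and $\mu$ is a
probability measure with a smooth positive density in each chart. We write
$\|f\|_p=(\int|f|^p\,d\mu)^{1/p}$ for $0<p<\infty$, and $(\cdot,\cdot)$ for the
inner product of $L^2=L^2(\mu)$. By the submean value inequality, a family of
holomorphic functions which is bounded in $L^p$ is locally uniformly bounded, and
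$L^p$ convergence in $\Hol$ implies locally uniform convergence of all
derivatives. The letter $C$ denotes constants which may change from line to line.

Let $h$ be a smooth, symmetric, positive semidefinite form on $T^*M$ which is
invariant under the complex structure. We extend $h$ to be complex bilinear and
put $|\nabla f|^2=h(df,d\bar f)$. The invariance means that
\begin{equation}\label{eq:isotropic}
 h(df,dg)=0\qquad\text{when $f$ and $g$ are holomorphic.}
\end{equation}

\begin{notation}
$Q$ is the closure of the form $\int h(df,d\bar g)\,d\mu$ on $C_c^\infty(M)$, and
$A$ is its generator. We also write $A$ for the corresponding differential
operator on smooth functions. $\Hol^2$ is the closure of $\Hol\cap\D(Q)$ in
$L^2$, and $B$ is the nonnegative self-adjoint operator on $\Hol^2$ associated
with the restriction of $Q$ to $\Hol\cap\D(Q)$. Finally,
\[
 \A=\Hol^2\cap\bigcap_{p<\infty}L^p .
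\]
\end{notation}

We always suppose that $1\in\D(Q)$, and that a holomorphic function with
$|\nabla f|\equiv0$ is constant. Thus $\ker B$ consists of the constants. Both
conditions hold for a complete metric satisfying H\"ormander's condition.

If $f\in\Hol\cap\D(A)$, then $Q(f,g)=(Af,g)$ for all $g\in\Hol\cap\D(Q)$. Hence
$f\in\D(B)$, and $Bf$ is the orthogonal projection of $Af$ onto $\Hol^2$. If
$e^{-tA}$ preserves $\Hol^2$, as in Theorem \ref{thm:gross}, then its restriction
is $e^{-tB}$, since the two semigroups have the same quadratic form.

\begin{definition}\label{def:shc}
The semigroup $e^{-tB}$ is \defword{strongly hypercontractive}, with constants
$c>0$ and $\beta\ge0$, if
\begin{equation}\label{SHC}
 \|e^{-tB}f\|_p\le e^{2\beta(1/q-1/p)}\|f\|_q
\end{equation}
whenever $0<q\le p<\infty$, $t\ge\frac c2\log\frac pq$ and $f\in\Hol^2\cap L^q$.
We say that a single operator $e^{-tB}$ is \defword{bounded near exponent zero}
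if there are a constant $C$ and a sequence $p_j\downarrow0$ such that
$\|e^{-tB}f\|_{p_j}\le C\|f\|_{p_j}$ for all $j$ and all $f\in\Hol^2$.
\end{definition}

The estimate \eqref{SHC} is the one proved in \cite{gross99,egs}. Its case $p=q$
implies that every $e^{-tB}$ is bounded near exponent zero.

The next assumption will be invoked explicitly where it is used.

\begin{assumption}\label{ass:algebra}
$\A$ is closed under multiplication.
\end{assumption}

By H\"older's inequality this holds whenever $\Hol^2=\Hol\cap L^2$, that is,
whenever $B$ is densely defined in the space of all square integrable holomorphic
functions. It also holds for every heat kernel on a complex Lie group (Lemma
\ref{lem:groupA}).

\begin{definition}
Let $\kappa(x)=\sup\{|f(x)|:f\in\Hol^2,\ \|f\|_2\le1\}$. We call $\Hol^2$
\defword{ample} if the differentials of its elements span the holomorphic
cotangent space at every point, and the sets $\{\kappa\le C\}$ are compact.
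\end{definition}

For instance, $\Hol^2$ is ample if $M$ is a closed submanifold of $\C^N$ and the
coordinate functions belong to $\Hol^2$.

\begin{remark}
Sections \ref{sec:mult} and \ref{sec:dilations} use only that $\Hol^2$ is a
closed subspace of $\Hol\cap L^2$, and that $B$ is a nonnegative self-adjoint
operator on it whose kernel is the constants. So they apply equally to other
boundary conditions, and to semigroups which do not come from a Dirichlet form.
\end{remark}

\section{Contractivity and multiplicativity}\label{sec:mult}

\begin{theorem}\label{thm:mult}
Let $\mu$ be a probability measure on any measurable space, let
$\A_0\subset L^2(\mu)$ be a complex algebra of functions containing $1$, and let
$T:\A_0\to L^2(\mu)$ be linear with $T1=1$. Suppose there are $C$ and
$p_j\downarrow0$ such that $\|Tf\|_{p_j}\le C\|f\|_{p_j}$ for all $j$ and all
$f\in\A_0$. Then
\[
 T(fg)=Tf\cdot Tg,\qquad f,g\in\A_0 .
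\]
\end{theorem}

\begin{proof}
For $f\in L^2$ we have $\|f\|_p\to\exp\int\log|f|\,d\mu$ as $p\to0$. Therefore
\begin{equation}\label{eq:log}
 \int\log|Tf|\,d\mu\le\log C+\int\log|f|\,d\mu,\qquad f\in\A_0,
\end{equation}
where the value $-\infty$ is allowed.

Fix $g\in\A_0$ and a representative of each function $T(g^k)$. For an integer
$m\ge2$ and $w\in\C$, consider
\[
 T[(w-g)^m](x)=\sum_{k=0}^m(-1)^k\binom mk T(g^k)(x)\,w^{m-k}.
\]
Since $T1=1$, this is a monic polynomial in $w$. Let
$\zeta_1(x),\dots,\zeta_m(x)$ be its roots. Their first two elementary symmetric
functions are $m\,Tg$ and $\binom m2T(g^2)$, so
\begin{equation}\label{eq:newton}
 \sum_{i=1}^m\zeta_i^2=m^2(Tg)^2-m(m-1)\,T(g^2).
\end{equation}
We shall show that the left side is small compared with $m^2$.

Fix $\epsilon>0$, and put $R=\epsilon\sqrt m$ and
$S_m=\sum_i\log^+(|\zeta_i|/R)$. Jensen's formula says that the mean of
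$\log|w-\zeta|$ over the circle $|w|=R$ is $\log R+\log^+(|\zeta|/R)$. In
particular $S_m$ is measurable. Apply \eqref{eq:log} to $f=(w-g)^m$ and average
over this circle. The positive parts of the integrands are jointly integrable, so
the order of integration may be reversed. The terms $m\log R$ cancel, leaving
\[
 \int S_m\,d\mu\le\log C+m\int\log^+\frac{|g|}R\,d\mu
 \le\log C+\epsilon^{-2}\|g\|_2^2 .
\]
Here we used $\log^+s\le s^2$. By Fatou's lemma, $\liminf_mS_m<\infty$ almost
everywhere.

For numbers $s_i\ge0$ we have $\sum_i(e^{s_i}-1)\le e^{\sum_is_i}-1$. Hence
$\sum_i|\zeta_i|^2\le R^2(m+e^{2S_m})$. Dividing \eqref{eq:newton} by $m^2$, we
obtain
\[
 \Big|(Tg)^2-\Big(1-\frac1m\Big)T(g^2)\Big|
 \le\epsilon^2\Big(1+\frac{e^{2S_m}}m\Big).
\]
At almost every $x$, let $m\to\infty$ along a subsequence on which $S_m(x)$ is
bounded. This gives $|(Tg)^2-T(g^2)|\le\epsilon^2$. As $\epsilon$ was arbitrary,
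$T(g^2)=(Tg)^2$, and polarization completes the proof.
\end{proof}

We return to $M$ and $B$. Say that $f\in\Hol^2$ has \defword{spectrum in} a Borel
set $E$ if $1_E(B)f=f$.

\begin{lemma}\label{lem:alltimes}
Suppose Assumption \ref{ass:algebra} holds, and $e^{-tB}$ is multiplicative on
$\A$ for one $t>0$. Then:
\begin{enumerate}[(a)]
\item For $\Re\zeta\ge0$, $e^{-\zeta B}$ is an algebra endomorphism of $\A$, and
$\|e^{-\zeta B}f\|_{2k}\le\|f\|_{2k}$ for $f\in\A$ and $k=1,2,\dots$.
\item If $f\in\A$ has spectrum in $[0,\lambda]$, then $f^k$ has spectrum in
$[0,k\lambda]$.
\item If $\psi\in C_c^\infty(\mathbb R)$, then $\psi(B)\A\subset\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\A$ we have $(e^{-tB}f)^k=e^{-tB}(f^k)\in L^2$. So $e^{-tB}$ preserves
$\A$, and all its powers are multiplicative.

Evaluation at $x\in M$ is bounded on $\Hol^2$. Hence
$\sigma_{f,x}(E)=(1_E(B)f)(x)$ is a finite complex measure on $[0,\infty)$, with
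Laplace transform $(e^{-\zeta B}f)(x)$. For $f,g\in\A$, the measures
$\sigma_{fg,x}$ and $\sigma_{f,x}*\sigma_{g,x}$ have the same Laplace transform
at $\zeta=0,t,2t,\dots$. By the Weierstrass approximation theorem in the variable
$e^{-t\lambda}$, they are equal. This proves (b), and the multiplicativity of
every $e^{-\zeta B}$. Then
$\|e^{-\zeta B}f\|_{2k}^k=\|e^{-\zeta B}(f^k)\|_2\le\|f\|_{2k}^k$, which completes
(a). For (c), write $\psi(B)=\int\hat\psi(s)e^{isB}\,ds$ with $\hat\psi$
integrable, and use (a) and Minkowski's inequality.
\end{proof}

\section{Dilations from strong hypercontractivity}\label{sec:dilations}

\subsection{Eigenfunctions}

\begin{lemma}\label{lem:compact}
If $e^{-tB}$ is bounded from $\Hol^2$ to $L^4$ for some $t>0$, then $B$ has
compact resolvent.
\end{lemma}

\begin{proof}
A bounded sequence in $\Hol\cap L^4$ has a locally uniformly convergent
subsequence, by Montel's theorem. Being uniformly square integrable, that
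subsequence converges in $L^2$. So $e^{-tB}$ is compact on $\Hol^2$.
\end{proof}

For the rest of this section, suppose that Assumption \ref{ass:algebra} holds and
that \eqref{SHC} holds for all $q\le2$. Larger values of $q$ will not be used.

\begin{notation}
$\Pol_\lambda=\ker(B-\lambda)$. The linear span of all the $\Pol_\lambda$ is
$\Pol$, and the span of those with eigenvalue at most $\lambda$ is
$\Pol_{\le\lambda}$.
\end{notation}

By Lemma \ref{lem:compact}, $\Pol$ is dense in $\Hol^2$ and is a core for $B$.
Applying \eqref{SHC} to an eigenfunction shows that $\Pol\subset\A$. By Theorem
\ref{thm:mult}, each $e^{-tB}$ is multiplicative on $\A$, and so
\begin{equation}\label{eq:graded}
 \Pol_\lambda\cdot\Pol_{\lambda'}\subset\Pol_{\lambda+\lambda'} .
\end{equation}
Thus $\Pol$ is a graded algebra, and $B$ is a derivation of it.

A derivation of an algebra of holomorphic functions need not be a vector field.
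For example, $\C[z,e^z]$ has a derivation which kills $z$ but not $e^z$. To rule
this out we must bound the size of $\Pol$.

\subsection{Orders of vanishing}

\begin{lemma}\label{lem:order}
Let $x_0\in M$ and $K\ge1$. There is a constant $C$ with the following property.
If $\lambda\ge1$, and $f\in\Hol$ is not identically zero and satisfies
$\|f\|_{2/\lambda}\le K^\lambda\|f\|_{1/\lambda}<\infty$, then $f$ vanishes at
$x_0$ to order at most $C\lambda$.
\end{lemma}

\begin{proof}
If not, there are such pairs $(f_j,\lambda_j)$ whose orders $m_j$ at $x_0$
satisfy $m_j/\lambda_j\to\infty$. Normalize so that $\|f_j\|_{1/\lambda_j}=1$.
The plurisubharmonic functions $v_j=\lambda_j^{-1}\log|f_j|$ then satisfy
\begin{equation}\label{eq:vj}
 \int e^{v_j}\,d\mu=1,\qquad\int e^{2v_j}\,d\mu\le K^2 .
\end{equation}
The submean value inequality for $e^{v_j}$ shows that they are locally uniformly
bounded above. In a relatively compact coordinate ball $\{|z|<1\}$ centered at
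$x_0$, the Schwarz lemma gives $v_j\le C+(m_j/\lambda_j)\log|z|$. So
$v_j\to-\infty$ uniformly near $x_0$.

On a connected open set, a sequence of subharmonic functions which is locally
uniformly bounded above either tends to $-\infty$ locally uniformly, or has a
subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 3.2.12]{hormander}.
Applying this along chains of coordinate balls, we find that $v_j\to-\infty$ on
all of $M$. By the second part of \eqref{eq:vj} the functions $e^{v_j}$ are
uniformly integrable, so $\int e^{v_j}\,d\mu\to0$. This contradicts the first
part.
\end{proof}

An element of $\Pol_{\le\lambda}$ is not known to satisfy the hypothesis of Lemma
\ref{lem:order}, but it does so at some point early in its orbit. Put
$\tau=\frac c2\log2$.

\begin{lemma}\label{lem:orbit}
Let $x_0\in M$. There is a constant $C$ such that, for $\lambda\ge2$,
$J=\lceil\log_2(2\lambda)\rceil$ and $0\ne f\in\Pol_{\le\lambda}$, at least one of
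the functions $e^{-j\tau B}f$, $1\le j\le J$, vanishes at $x_0$ to order at most
$C\lambda$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$ and $f_j=e^{-j\tau B}f$. Then $\|f_0\|_{1/\lambda}\le1$. Since
$J\tau\ge\frac c2\log(2\lambda)$, the spectral theorem and \eqref{SHC} with
$q=1/\lambda$, $p=2$ give
\[
 e^{-2J\tau\lambda}\le\|f_{2J}\|_2\le e^{2\beta\lambda}\|f_J\|_{1/\lambda}.
\]
So the product of the $J$ ratios $\|f_{j-1}\|_{1/\lambda}/\|f_j\|_{1/\lambda}$ is
at most $e^{2\lambda(\beta+J\tau)}$, and one of them is at most
$e^{2\lambda(\beta+\tau)}$. For that $j$, \eqref{SHC} with $q=1/\lambda$,
$p=2/\lambda$ gives
\[
 \|f_j\|_{2/\lambda}\le e^{\beta\lambda}\|f_{j-1}\|_{1/\lambda}
 \le e^{(3\beta+2\tau)\lambda}\|f_j\|_{1/\lambda}.
\]
Now apply Lemma \ref{lem:order} with $K=e^{3\beta+2\tau}$.
\end{proof}

\subsection{The structure theorem}

The following result contains Theorem \ref{thm:main}.

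\begin{theorem}\label{thm:structure}
Suppose that Assumption \ref{ass:algebra} holds, and that \eqref{SHC} holds for
all $q\le2$.
\begin{enumerate}[(a)]
\item $B$ has compact resolvent, and its eigenfunctions span a graded algebra
$\Pol$ which is dense in $\Hol^2$.
\item Every point outside a proper analytic subset of $M$ has a neighborhood
carrying a holomorphic vector field $Z$ such that $Bf=Zf$ there, for all
$f\in\D(B)$.
\item Suppose also that $\Hol^2$ is ample. Then there are eigenfunctions
$w_1,\dots,w_n$, with eigenvalues $\lambda_1,\dots,\lambda_n>0$, which map $M$
biholomorphically onto a domain $\Omega\subset\C^n$ containing $0$. For
$\Re\zeta\ge0$, the dilation
$\varphi_\zeta(w)=(e^{-\lambda_1\zeta}w_1,\dots,e^{-\lambda_n\zeta}w_n)$ maps
$\Omega$ into itself, and
\[
 e^{-\zeta B}f=f\circ\varphi_\zeta,\qquad f\in\Hol^2 .
\]
Moreover $B=\sum_j\lambda_jw_j\,\partial/\partial w_j$ on $\D(B)$, and
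$\Pol=\C[w_1,\dots,w_n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem:compact} and \eqref{eq:graded}.

For (b), let $r$ be the maximum over $x\in M$ of the dimension of
$\{df(x):f\in\Pol\}$. The maximum is attained outside a proper analytic subset.
Let $x_0$ be a point where it is attained. Choose eigenfunctions
$u_j\in\Pol_{\lambda_j}$, $1\le j\le r$, with independent differentials at $x_0$,
and complete them to a coordinate system on a polydisc $V$ around $x_0$. By the
maximality of $r$, every $f\in\Pol$ depends on $V$ only on $u_1,\dots,u_r$.

By Lemma \ref{lem:orbit}, the linear map which sends $f\in\Pol_{\le\lambda}$ to
the Taylor polynomials of degree $\lfloor C\lambda\rfloor$ at $x_0$ of the $J$
functions $e^{-j\tau B}f$ is injective. These polynomials involve only $r$
variables. Hence
\begin{equation}\label{eq:dimension}
 \dim\Pol_{\le\lambda}\le C\lambda^r\log\lambda,\qquad\lambda\ge2 .
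\end{equation}
Fix $f\in\Pol$. By \eqref{eq:graded} there is $\delta>0$ such that
$\Pol_{\le\lambda}$ contains all monomials in $u_1,\dots,u_r,f$ of degree at most
$\delta\lambda$. Their number grows like $\lambda^{r+1}$, so for large $\lambda$
they are linearly dependent. Thus $F(u_1,\dots,u_r,f)=0$ for some nonzero
polynomial $F(u,y)$, which we take of least degree in $y$. This degree is
positive because the $u_j$ are part of a coordinate system. By minimality,
$\partial_yF(u,f)$ is not identically zero.

Let $Z=\sum_{j\le r}\lambda_ju_j\,\partial/\partial u_j$ on $V$. Both $B$ and $Z$
obey the product rule on $\Pol$, and they agree on the $u_j$. Applying them to
$F(u,f)=0$ and subtracting, we get $\partial_yF(u,f)\,(Bf-Zf)=0$ on $V$. So
$Bf=Zf$ on $V$. This extends to $\D(B)$ because $\Pol$ is a core.

For (c), ampleness and the density of $\Pol$ show that $r=n$ and that the maximum
is attained everywhere. The local fields of (b) are then unique, and they define
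a holomorphic vector field $Z$ on $M$. For $\Re\zeta\ge0$, let
$s\mapsto\varphi_{s\zeta}(x)$, $s\ge0$, be the integral curve of the real field
$-(\zeta Z+\bar\zeta\bar Z)$ starting at $x$. As long as it exists,
\begin{equation}\label{eq:flow}
 f(\varphi_{s\zeta}(x))=(e^{-s\zeta B}f)(x).
\end{equation}
Indeed, for $f\in\Pol_\lambda$ both sides equal $e^{-s\zeta\lambda}f(x)$, and the
case $f\in\Hol^2$ follows by density. Since $e^{-s\zeta B}$ is a contraction of
$\Hol^2$, we get $\kappa(\varphi_{s\zeta}(x))\le\kappa(x)$. So the curve stays in
a compact set, and exists for all $s\ge0$.

Let $O$ be the set of common zeros of all eigenfunctions with positive
eigenvalue. Given $o\in O$, choose eigenfunctions $w_j\in\Pol_{\lambda_j}$,
$1\le j\le n$, with independent differentials at $o$. They are not constant, so
$\lambda_j>0$. They map a neighborhood $V_o$ of $o$ biholomorphically onto a
polydisc centered at $0$, and $Z=\sum_j\lambda_jw_j\,\partial/\partial w_j$
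there. Hence $\varphi_t\to o$ on $V_o$ as $t\to+\infty$.

For any $x\in M$, the curve $\varphi_t(x)$ has a limit point as $t\to+\infty$. By
\eqref{eq:flow} this is some $o\in O$. So the curve enters $V_o$ and converges to
$o$. Thus $M$ is the disjoint union of the open basins of attraction of the
points of $O$. As $M$ is connected, $O$ consists of one point $o$.

Let $w=(w_1,\dots,w_n)$ be the functions chosen for that point, and suppose
$w(x)=w(y)$. Then $w(\varphi_t(x))=w(\varphi_t(y))$ by \eqref{eq:flow}. For large
$t$ both $\varphi_t(x)$ and $\varphi_t(y)$ lie in $V_o$, so they coincide, and
$x=y$ by uniqueness of integral curves. So $w$ is an injective holomorphic map
between manifolds of equal dimension, hence a biholomorphism onto a domain
$\Omega$. In these coordinates $\varphi_\zeta$ is the stated dilation, by
\eqref{eq:flow}. Finally, the Taylor series at $0$ of $f\in\Pol_\lambda$ can
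contain only the finitely many monomials $w^\alpha$ with
$\sum_j\alpha_j\lambda_j=\lambda$. So $\Pol=\C[w_1,\dots,w_n]$.
\end{proof}

\begin{remark}
The dilations contract $\Omega$ to a point. So if $M$ is not contractible, no
choice of metric and measure satisfying the hypotheses of Theorem \ref{thm:main}
gives a strongly hypercontractive semigroup. Some hypothesis such as ampleness is
needed in (c), as one sees by taking the product of Gauss space with a compact
complex manifold.
\end{remark}

\section{Strong hypercontractivity from the logarithmic Sobolev inequality}
\label{sec:converse}

The operator $B$ sees $\mu$ and $h$ only through integrals involving holomorphic
functions and their conjugates. For a converse to Theorem \ref{thm:main}, we
therefore work in a setting where a moment problem is determinate.

\begin{definition}
The triple $(M,h,\mu)$ is \defword{tame} if $M$ is a closed complex submanifold
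of some $\C^N$, and the coordinates $z=(z_1,\dots,z_N)$ satisfy
\[
 z_k\in\D(A),\qquad|\nabla z_k|\in L^4,\qquad
 \int e^{\delta|z|}\,d\mu<\infty\quad\text{for some }\delta>0 .
\]
\end{definition}

The metric need not be the induced one, and may be degenerate. For example, heat
kernels on stratified groups of step two are tame, by the Gaussian upper bound
and \cite[Proposition 4.8]{egs}.

\begin{notation}
In the tame case we write $\partial_k=\partial/\partial z_k$. We fix
$\chi\in C_c^\infty(\C^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put
$\chi_R=\chi(z/R)\in C_c^\infty(M)$. Note that $\|\,|\nabla\chi_R|\,\|_4\le C/R$.
\end{notation}

Multiplying by $\chi_R$ shows that a smooth function $\phi\in L^4$ with
$|\nabla\phi|\in L^2$ belongs to $\D(Q)$. In particular all polynomials in
$z,\bar z$ belong to $\D(Q)$, and the holomorphic ones belong to $\A$. By
\eqref{eq:isotropic} and the chain rule, $A$ acts on local holomorphic functions
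as the vector field $Z_A=\sum_k(Az_k)\partial_k$, which is tangent to $M$.

\begin{lemma}\label{lem:moments}
Let $(M,h,\mu)$ be tame, and let
$L=b_0+\sum_k(b_k\partial_k+b_k'\bar\partial_k)$ have coefficients in
$L^{3/2}(\mu)$. If $\int L\Phi\,d\mu=0$ for all polynomials $\Phi(z,\bar z)$,
then the same holds for all $\Phi\in C_c^\infty(\C^N)$.
\end{lemma}

\begin{proof}
Let $x$ be the real coordinates on $\C^N$. By H\"older's inequality, the function
$\xi\mapsto\int L(e^{i\xi\cdot x})\,d\mu$ is holomorphic in
$\{\xi\in\C^{2N}:|\Im\xi|<\delta/3\}$. All its derivatives vanish at $0$, so it
is zero. Now apply the Fourier inversion formula to $\Phi$.
\end{proof}

\begin{lemma}\label{lem:divergence}
Let $(M,h,\mu)$ be tame, and suppose that every $e^{-tB}$ is multiplicative on the
holomorphic polynomials. Then $Z=\sum_k(Bz_k)\partial_k$ is a holomorphic vector
field tangent to $M$. With $W=Z-Z_A$, we have
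\begin{equation}\label{eq:divergence}
 \int(Z-\bar Z)\phi\,d\mu=0\quad\text{and}\quad\int W\phi\,d\mu=0,
 \qquad\phi\in C_c^\infty(M).
\end{equation}
If in addition Assumption \ref{ass:algebra} holds and every $e^{-tB}$ is
multiplicative on $\A$, then $Bf=Zf$ for $f\in\A\cap\D(B)$.
\end{lemma}

\begin{proof}
Write $T_t=e^{-tB}$ and $B_t=(1-T_t)/t$. Multiplicativity gives
$\|T_tz_k\|_{2m}\le\|z_k\|_{2m}$ for all $m$. By interpolation with $L^2$, we
have $T_tz_k\to z_k$ in every $L^p$ as $t\to0$. Also $B_tz_k\to Bz_k$ in $L^2$.
For a holomorphic polynomial $P$ we have $T_tP=P(T_tz)$, and it follows that
\begin{equation}\label{eq:BtP}
 B_tP\to ZP\quad\text{in $L^p$ for every $p<2$.}
\end{equation}

Let $P,S$ be holomorphic polynomials. Letting $t\to0$ in $(B_tP,S)=(P,B_tS)$
gives $\int(Z-\bar Z)(P\bar S)\,d\mu=0$. By Lemma \ref{lem:moments},
$\int(Z-\bar Z)\Phi\,d\mu=0$ for all $\Phi\in C_c^\infty(\C^N)$. Take
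$\Phi=\psi F$, where $F$ is holomorphic in a ball and vanishes on $M$, and $\psi$
is any test function supported in that ball. We get $\int\psi\,ZF\,d\mu=0$, so
$ZF=0$ on $M$. Thus $Z$ is tangent to $M$. Each $\phi\in C_c^\infty(M)$ extends to
a test function on $\C^N$, so the first identity in \eqref{eq:divergence}
follows.

By the spectral theorem and \eqref{eq:BtP},
$Q(P,S)=\lim_{t\to0}(B_tP,S)=\int Z(P\bar S)\,d\mu$. On the other hand,
\eqref{eq:isotropic} and $z_k\in\D(A)$ give
\[
 Q(P,S)=\sum_k\int h\big(dz_k,d(\partial_kP\cdot\bar S)\big)\,d\mu
 =\int Z_A(P\bar S)\,d\mu .
\]
Subtracting and using Lemma \ref{lem:moments} gives the second identity.

For the last assertion let $f\in\A\cap\D(B)$. Again $T_tf\to f$ in every $L^p$.
Hence $B_t(fP)=B_tf\cdot P+T_tf\cdot B_tP$ converges to $Bf\cdot P+f\,ZP$ in
$L^{3/2}$. Letting $t\to0$ in $(B_t(fP),S)=(fP,B_tS)$, and using Lemma
\ref{lem:moments}, we obtain
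\[
 \int\big\{Bf\cdot\phi+f\,(Z-\bar Z)\phi\big\}\,d\mu=0,
 \qquad\phi\in C_c^\infty(M).
\]
The first identity in \eqref{eq:divergence}, applied to $f\phi$, is the same
formula with $Zf$ in place of $Bf$. So $Bf=Zf$.
\end{proof}

\begin{remark}
The lemma says that $A+W+\bar W$ is holomorphic, and differs from $A$ by a real
vector field whose $\mu$-divergence is zero. On a stratified group this operator
is the generator of the Mehler semigroup of \cite{lust-piquard}, whose connection
with $B$ was pointed out in \cite[Section 5]{egs}.
\end{remark}

\begin{theorem}\label{thm:equivalence}
Let $(M,h,\mu)$ be tame, and let $\A$ be an algebra which is dense in $\Hol^2$.
Suppose that \eqref{LSI} holds with constants $c,\beta$. Then the following are
equivalent.
\begin{enumerate}[(a)]
\item $e^{-tB}$ is strongly hypercontractive with constants $c,\beta$.
\item For some $t>0$, $e^{-tB}$ is bounded near exponent zero.
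\item There is a holomorphic vector field $Z$ on $M$ with $Bf=Zf$ for all
$f\in\D(B)$.
\item $M$ is biholomorphic to a domain in $\C^n$ on which $e^{-tB}$ has the form
\eqref{eq:dilation}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (d) implies (c). Since $\Hol^2$ is ample, (a)
implies (d) by Theorem \ref{thm:structure}.

Each of (b) and (c) implies that $e^{-tB}$ is multiplicative on $\A$ for some
$t>0$. For (b) this is Theorem \ref{thm:mult}. For (c), let $\varphi_s$ be the
local flow of $-(Z+\bar Z)$, defined on some nonempty open set $V$ for
$0\le s\le t$. For $f\in\Hol^2$ and $x\in V$, the function
$s\mapsto(e^{-(t-s)B}f)(\varphi_s(x))$ is continuous on $[0,t]$ and has
derivative zero on $(0,t)$. So $e^{-tB}f=f\circ\varphi_t$ on $V$. Hence
multiplicativity holds on $V$, and then on $M$ by the identity theorem.

It remains to deduce (a) from multiplicativity. Lemmas \ref{lem:alltimes} and
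\ref{lem:divergence} are now available. We use the differentiation argument of
\cite{gross99,egs}, with \eqref{eq:divergence} supplying the integration by
parts.

Let $f\in\A\cap\D(B)$, $r>0$, $\epsilon>0$ and
$\gamma=(|f|^2+\epsilon)^{1/2}$. We have $(A+W)f=Bf$ pointwise. The chain rule
and \eqref{eq:isotropic} give
\begin{align*}
 (A+W+\bar W)\gamma^r
 &=r\gamma^{r-2}\Re(\bar f\,Bf)
   -r\gamma^{r-4}\Big(\epsilon+\frac r2|f|^2\Big)|\nabla f|^2\\
 &\le r\gamma^{r-2}\Re(\bar f\,Bf)-4|\nabla\gamma^{r/2}|^2 .
\end{align*}
By \eqref{eq:divergence}, the integral of the left side against $\chi_R\,d\mu$ is
\[
 \int h(d\chi_R,d\gamma^r)\,d\mu-\int\gamma^r\,(W+\bar W)\chi_R\,d\mu .
\]
This is $O(1/R)$, because $|\nabla\gamma^r|\in L^{4/3}$, $\gamma^r\in L^2$ and
$Wz_k\in L^2$. Letting $R\to\infty$ and using Fatou's lemma, we see that
$\gamma^{r/2}\in\D(Q)$ and
\begin{equation}\label{eq:key}
 \frac4r\,Q(\gamma^{r/2})\le\Re\int\gamma^{r-2}\bar f\,Bf\,d\mu .
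\end{equation}

Now let $f\in\A$, and put $f_t=e^{-tB}f$ and
$\gamma_t=(|f_t|^2+\epsilon)^{1/2}$. For $t>0$ we have $f_t\in\A\cap\D(B)$. By
Lemma \ref{lem:alltimes}(a) and Cauchy's integral formula in the time variable,
the supremum of $|f_t|+|Bf_t|$ over any compact subinterval of $(0,\infty)$ lies
in every $L^p$. This justifies differentiation under the integral sign. Also
$f_t\to f$ in every $L^p$ as $t\to0$. For a smooth positive function $r=r(t)$,
\[
 \frac d{dt}\log\|\gamma_t\|_{r}
 =\|\gamma_t\|_r^{-r}\Big\{\frac{r'}{r^2}\Ent(\gamma_t^r)
   -\Re\int\gamma_t^{r-2}\bar f_t\,Bf_t\,d\mu\Big\},
\]
where $\Ent(u)=\int u\log u\,d\mu-\int u\,d\mu\,\log\int u\,d\mu$. If $r$ is
constant, this is nonpositive by \eqref{eq:key}. Next take $r=qe^{2t/c}$. By
\eqref{LSI},
$\Ent(\gamma_t^r)\le2c\,Q(\gamma_t^{r/2})+2\beta\|\gamma_t\|_r^r$, so by
\eqref{eq:key} the derivative is at most $4\beta/(cr)$. Integrate this bound
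until $r=p$, keep $r$ constant from then on, and let $\epsilon\to0$. We obtain
\eqref{SHC} for $f\in\A$.

If $q\le2$, density and Fatou's lemma extend \eqref{SHC} to all $f\in\Hol^2$.
Theorem \ref{thm:structure}(c) therefore applies, and shows that $e^{isB}$ is
composition with the flow of $i(Z-\bar Z)$. This flow preserves $\mu$ by
\eqref{eq:divergence}. Finally let $q>2$ and $f\in\Hol^2\cap L^q$. As in
\cite{gross99,egs}, we take Fej\'er means $f_j=(1-B/j)_+f$. They lie in
$\Pol\subset\A$ and converge to $f$ in $L^2$. Each is an average of the functions
$e^{isB}f$, so $\|f_j\|_q\le\|f\|_q$. Fatou's lemma now gives \eqref{SHC} for
$f$.
\end{proof}

\section{Application to submanifolds of $\C^N$}\label{sec:kahler}

Let $M$ be a closed connected complex submanifold of $\C^N$, now with the induced
metric, which is complete and K\"ahler. Every connected Stein manifold has such
metrics. Write $d\mu=e^{-U}d\mathrm{vol}$, and suppose that
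\begin{equation}\label{eq:fisher}
 \int|\nabla U|^2\,d\mu<\infty,\qquad
 \int e^{\delta|z|}\,d\mu<\infty\quad\text{for some }\delta>0 .
\end{equation}
We show that in this setting the passage from $A$ to $B$ produces no new
examples. Assumption \ref{ass:algebra} is not needed.

\begin{theorem}\label{thm:kahler}
Suppose that \eqref{eq:fisher} holds. If every $e^{-tB}$ is bounded near exponent
zero, then $A$ is holomorphic and $i(Z_A-\bar Z_A)$ is Killing. Consequently, if
\eqref{LSI} also holds, then $e^{-tB}$ is strongly hypercontractive if and only
if $A$ is holomorphic.
\end{theorem}

\begin{proof}
The coordinates have bounded gradients, so they lie in $\D(Q)$. They are harmonic
because the metric is K\"ahler. Thus $Az_k=h(dz_k,dU)\in L^2$, so $z_k\in\D(A)$,
and $(M,h,\mu)$ is tame. Theorem \ref{thm:mult} applies to the algebra of
holomorphic polynomials. By Lemma \ref{lem:divergence}, the vector field $W$ with
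components $W_k=Bz_k-Az_k\in L^2$ satisfies $\int W\phi\,d\mu=0$ for
$\phi\in C_c^\infty(M)$.

Extend a real $\phi$ to a function $\Phi$ near $M$ whose normal derivatives
vanish on $M$. The Euclidean gradient of $\Phi$ along $M$ is then $\nabla\phi$,
and so $2\partial_k\Phi=h(d\bar z_k,d\phi)$ on $M$. Hence
\begin{equation}\label{eq:Wgrad}
 \sum_k\int W_k\,h(d\bar z_k,d\phi)\,d\mu=0 .
\end{equation}
Using the cutoffs $\chi_R$, we extend \eqref{eq:Wgrad} to bounded smooth $\phi$
with $|\nabla\phi|\in L^2$. By smooth truncation and \eqref{eq:fisher}, it extends
to $\phi=U$. For this choice it reads $\sum_k(W_k,Az_k)=0$. Also $(W_k,Bz_k)=0$,
since $Bz_k$ is the orthogonal projection of $Az_k$ onto $\Hol^2$. Subtracting,
we find $\sum_k\|W_k\|_2^2=0$. So $Z_A=Z$, which is holomorphic.

Let $J$ be the complex structure. We have $Z_A+\bar Z_A=\nabla U$, so
$i(Z_A-\bar Z_A)=J\nabla U$. This field is Hamiltonian, and it preserves $J$
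whenever $Z_A$ is holomorphic. In that case it preserves the metric. The last
assertion now follows from Theorem \ref{thm:gross}.
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $d\mu=e^{-U}dx$ satisfy \eqref{eq:fisher} on Euclidean $\C^n$. Then $e^{-tB}$
is strongly hypercontractive if and only if
\[
 U(z)=\langle S(z-o),z-o\rangle+\mathrm{const}
\]
for some $o\in\C^n$ and some positive definite Hermitian matrix $S$.
\end{corollary}

\begin{proof}
Suppose that $e^{-tB}$ is strongly hypercontractive. Then each
$Az_k=2\bar\partial_kU$ is holomorphic. So $\bar\partial_j\bar\partial_kU=0$, and
by conjugation $\partial_j\partial_kU=0$. The function $\partial_j\bar\partial_kU$
and its conjugate $\partial_k\bar\partial_jU$ are both holomorphic, hence
constant. Thus $U$ is a Hermitian quadratic form plus a real affine function. The
form is positive definite because $e^{-U}$ is integrable. Conversely, for such a
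measure $A$ is holomorphic and \eqref{LSI} holds \cite{gross75}.
\end{proof}

\section{Application to complex Lie groups}\label{sec:groups}

\subsection{Heat kernels and Taylor coefficients}

Let $G$ be a connected complex Lie group with Lie algebra $\mathfrak g$. Let
$H\subset\mathfrak g$ be a complex subspace which generates $\mathfrak g$,
equipped with a Hermitian inner product and an orthonormal basis
$\xi_1,\dots,\xi_\ell$. The elliptic case $H=\mathfrak g$ is allowed. For
$\xi\in\mathfrak g$, let $\widetilde\xi$ be the associated real left-invariant
vector field. On holomorphic functions, $\xi\mapsto\widetilde\xi$ is a complex
linear representation of $\mathfrak g$.

Put $X_j=\widetilde{\xi_j}$ and $Y_j=\widetilde{i\xi_j}$, and let
$h=\sum_j(X_j\otimes X_j+Y_j\otimes Y_j)$ and $\Delta=\sum_j(X_j^2+Y_j^2)$. Let
$\rho_s$ be the heat kernel measure of $e^{s\Delta/4}$ based at the identity $e$.
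We fix $a>0$ and take $\mu=\rho_a$. Let $d(x)$ be the Carnot--Carath\'eodory
distance from $e$ to $x$. It is continuous and proper, and
$d(xy)\le d(x)+d(y)$. Consequently
\begin{equation}\label{eq:oneparam}
 d(\exp\zeta\xi)\le C_\xi(1+|\zeta|),\qquad\xi\in\mathfrak g,\ \zeta\in\C .
\end{equation}

\begin{definition}
Let $V_1=H$ and $V_{j+1}=[H,V_j]$, so that $\mathfrak g=\sum_jV_j$. The pair
$(G,H)$ is \defword{stratified} if this sum is direct and $G$ is simply
connected.
\end{definition}

This is the setting of Theorem \ref{thm:egs}. For $f\in\Hol$, let $D^jf(e)$ be the
array of all derivatives $X_{i_1}\cdots X_{i_j}f(e)$, and let $|D^jf(e)|$ be its
Euclidean norm. We need the following results of B.~Driver, Gross and
Saloff-Coste. (For \eqref{eq:taylor} and \eqref{eq:pointwise}, the case of a
connected group follows from the simply connected case by lifting $f$.)

\begin{theorem}[\cite{dgs}]\label{thm:dgs}
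For $s>0$ and $f\in\Hol\cap L^2(\rho_s)$,
\begin{align}
 \|f\|_{L^2(\rho_s)}^2&=\sum_{j=0}^\infty\frac{s^j}{j!}|D^jf(e)|^2,
 \label{eq:taylor}\\
 |f(x)|^2&\le\|f\|_{L^2(\rho_s)}^2\,e^{d(x)^2/s}.\label{eq:pointwise}
\end{align}
The measure $\rho_s$ has a smooth positive density with respect to right Haar
measure, which is at most $C(1+1/s)^Ce^{Cs}e^{-d(x)^2/2s}$.
\end{theorem}

The Haar measure of balls grows at most exponentially, so the last bound gives
\begin{equation}\label{eq:fernique}
 \int e^{d^2/4s}\,d\rho_s<\infty\quad(s>0),\qquad
 \int e^{d^2/4s}\,d\rho_s\le Cs^{-C'}\quad(0<s\le a).
\end{equation}
Applying \eqref{eq:pointwise} to $f^k$, we also have
\begin{equation}\label{eq:pointwisek}
 |f(x)|\le\|f\|_{2k}\,e^{d(x)^2/2ka},\qquad k=1,2,\dots.
\end{equation}
In particular, for $\lambda\ge0$, the choice $k=\lceil1+d(x)^2\rceil$ shows that
\begin{equation}\label{eq:growth}
 \|f\|_{2k}=O(k^{\lambda/2})\quad\Longrightarrow\quad|f|\le C(1+d)^\lambda .
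\end{equation}

\begin{lemma}\label{lem:groupA}
$\A$ consists of the holomorphic functions which are $O(e^{\epsilon d^2})$ for
every $\epsilon>0$. It is a translation-invariant algebra, contained in $\D(Q)$
and in every $L^2(\rho_s)$. For $f\in\A$,
\begin{equation}\label{eq:number}
 \frac a2\,Q(f)=\sum_{j=0}^\infty j\,\frac{a^j}{j!}|D^jf(e)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\A'$ be the space of holomorphic functions with the stated growth. Then
$\A\subset\A'$ by \eqref{eq:pointwisek}. The space $\A'$ is an algebra, and it is
invariant under left and right translations because $d$ is subadditive. It is
invariant under each $\widetilde\xi$, by Cauchy's estimate for
$\zeta\mapsto f(x\exp\zeta\xi)$. By \eqref{eq:fernique} it lies in every
$L^p(\rho_s)$. So for $f\in\A'$, both $f$ and $|\nabla f|$ are square integrable.
Since the metric is complete, $f\in\D(Q)$. Hence $\A'=\A$. For holomorphic $f$ we
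have $Y_jf=iX_jf$, so $Q(f)=2\sum_j\|X_jf\|_2^2$. Applying \eqref{eq:taylor} to
each $X_jf$ gives \eqref{eq:number}.
\end{proof}

From now on we suppose that $\A$ \emph{separates the points of} $G$. This is true
if $G$ is \defword{linear}, meaning that it has a faithful finite-dimensional
holomorphic representation, since matrix entries grow at most exponentially in
$d$. Some such hypothesis is needed to exclude groups like compact tori, on which
every holomorphic function is constant.

\begin{lemma}\label{lem:nilpotent}
If the holomorphic functions of polynomial growth in $d$ separate the points of
$G$, then $G$ is nilpotent and simply connected.
\end{lemma}

\begin{proof}
Let $E_m$ be the space of holomorphic functions which are $O((1+d)^m)$. By
Cauchy's estimate it is invariant under each $\widetilde\xi$. For $f\in E_m$,
$x\in G$ and $\eta_1,\dots,\eta_k\in\mathfrak g$, the function
\begin{equation}\label{eq:product}
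 (\zeta_1,\dots,\zeta_k)\mapsto f(x\exp\zeta_1\eta_1\cdots\exp\zeta_k\eta_k)
\end{equation}
is a polynomial of degree at most $m$, by \eqref{eq:oneparam} and Liouville's
theorem. Taking the $\eta_i$ to be a basis shows that $E_m$ is
finite-dimensional. Taking $k=1$ shows that $\widetilde\xi^{\,m+1}=0$ on $E_m$.

The kernels of the representations of $\mathfrak g$ on $E_m$ decrease with $m$,
and their intersection is zero by hypothesis. So one of these representations is
faithful, and $\mathfrak g$ is nilpotent by Engel's theorem. If $\exp\xi=e$, then
each polynomial $\zeta\mapsto f(\exp\zeta\xi)$ is periodic, hence constant, and so
$\xi=0$. The exponential map of the universal cover of a nilpotent group is
surjective, so the covering is trivial.
\end{proof}

\subsection{Characterization of stratified groups}

\begin{theorem}\label{thm:groups}
Suppose that $G$ is linear or, more generally, that $\A$ separates points. Then
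the following are equivalent.
\begin{enumerate}[(a)]
\item $(G,H)$ is stratified.
\item $e^{-tB}$ is a contraction in $L^p(\rho_a)$ for all $t\ge0$ and
$0<p<\infty$.
\item For some $t>0$, $e^{-tB}$ is bounded near exponent zero.
\end{enumerate}
Strong hypercontractivity of $e^{-tB}$ implies these conditions, and is
equivalent to them if \eqref{LSI} holds.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:egs}, we need only show that (c) implies (a). By
Lemma \ref{lem:groupA} and Theorem \ref{thm:mult}, the conclusions of Lemma
\ref{lem:alltimes} hold. Put $N=\frac a2B$; in this proof, spectra refer to $N$.
For $0\ne f\in\A$ let
\[
 \pi_j(f)=\frac{a^j}{j!}\,\frac{|D^jf(e)|^2}{\|f\|_2^2},\qquad j=0,1,2,\dots.
\]
By \eqref{eq:taylor} and \eqref{eq:number}, $\pi(f)$ is a probability
distribution with mean $\|N^{1/2}f\|_2^2/\|f\|_2^2$.

We claim that
\begin{equation}\label{eq:claim}
 \text{if $0\ne f\in\A$ has spectrum in $[0,\lambda]$, then $D^jf(e)=0$ for
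 $j>\lambda$.}
\end{equation}
By Lemma \ref{lem:alltimes}(b), the mean of $\pi(f^k)$ is at most $k\lambda$. Let
$s=a/4k$. Then \eqref{eq:taylor} and Jensen's inequality give
\[
 \|f^k\|_{L^2(\rho_s)}^2=\|f\|_{2k}^{2k}\sum_j\pi_j(f^k)(4k)^{-j}
 \ge(4k)^{-k\lambda}\|f\|_{2k}^{2k}.
\]
On the other hand, by \eqref{eq:pointwise} and \eqref{eq:fernique},
\[
 \|f^k\|_{L^2(\rho_s)}^2\le\|f\|_2^{2k}\int e^{d^2/4s}\,d\rho_s
 \le Ck^{C'}\|f\|_2^{2k}.
\]
Therefore $\|f\|_{2k}=O(k^{\lambda/2})$, and $|f|\le C(1+d)^\lambda$ by
\eqref{eq:growth}. The functions \eqref{eq:product} are then polynomials of
degree at most $\lambda$. Each entry of $D^jf(e)$ is a derivative of order $j$ of
one of them at $0$. This proves \eqref{eq:claim}.

Now let $g\in\A$, and let $\psi\in C_c^\infty(\mathbb R)$ be supported in an
interval $[\lambda',\lambda]\subset(0,\infty)$ containing no integer. Then
$f=\psi(N)g\in\A$ by Lemma \ref{lem:alltimes}(c). If $f\ne0$, then the mean of
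$\pi(f)$ is at least $\lambda'$, while by \eqref{eq:claim} it is at most
$\lfloor\lambda\rfloor<\lambda'$. So $f=0$. It follows that
\[
 g=\sum_{k=0}^\infty g_k\quad\text{in }L^2,\qquad Ng_k=kg_k,
\]
and $g_k\in\A$ by Lemma \ref{lem:alltimes}(c) again. If $g_k\ne0$, then
$\pi(g_k)$ is supported in $[0,k]$ and has mean $k$. Thus
\begin{equation}\label{eq:homogeneous}
 D^jg_k(e)=0\quad(j\ne k),\qquad D^kg_k(e)=D^kg(e).
\end{equation}

Suppose that $\sum_j\eta_j=0$ is a finite sum with $\eta_j\in V_j$. On
holomorphic functions, $\widetilde{\eta_j}$ is a linear combination of products
of exactly $j$ of the fields $X_1,\dots,X_\ell$. So \eqref{eq:homogeneous} gives,
for each $k$,
\[
 \widetilde{\eta_k}\,g(e)=\widetilde{\eta_k}\,g_k(e)
 =\sum_j\widetilde{\eta_j}\,g_k(e)=0 .
\]
Since $\A$ is invariant under left translations, $\widetilde{\eta_k}\,g\equiv0$
for all $g\in\A$. Since $\A$ separates points, $\eta_k=0$. Hence the sum
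$\sum_jV_j$ is direct.

Finally, the functions $g_k$ separate points as $g$ ranges over $\A$, and we saw
above that they have polynomial growth. So $G$ is simply connected by Lemma
\ref{lem:nilpotent}.
\end{proof}

\begin{example}
For $G=\C\setminus\{0\}$ we recover the failure of contractivity on a cylinder
\cite{gross02}. The same failure occurs on $SL(m,\C)$, $m\ge2$, for every $H$. It
also occurs on the complex Heisenberg group with any elliptic left-invariant
Hermitian metric, since then $V_1=\mathfrak g$ and $V_2\ne0$. In each case, for
every $t>0$, the $L^p$ operator norm of $e^{-tB}$ tends to infinity as $p\to0$.
\end{example}

Theorem \ref{thm:groups} uses exponents near zero. If one asks only for the
estimates from $L^2$ to $L^p$, the group is still strongly constrained. The
hypothesis below follows from either Janson's or Nelson's form of
hypercontractivity, with any constants.

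\begin{proposition}\label{prop:nelson}
Suppose that $\A$ separates points, and that there are $c,C>0$ such that
$\|e^{-(c\log p)B}f\|_p\le C\|f\|_2$ for all $p\ge4$ and $f\in\Hol^2$. Then $G$ is
nilpotent and simply connected.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact}, the eigenfunctions of $B$ span a dense subspace of
$\Hol^2$, so they separate points. If $Bf=\lambda f$, then
$\|f\|_{2k}\le C(2k)^{c\lambda}\|f\|_2$ for $k\ge2$, so $f$ has polynomial growth
by \eqref{eq:growth}. Now apply Lemma \ref{lem:nilpotent}.
\end{proof}

We have not determined whether this proposition has a converse.

\begin{question}
Does the estimate in Proposition \ref{prop:nelson} hold for every simply
connected nilpotent complex Lie group $G$ and every generating subspace $H$?
\end{question}

\end{document}
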